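\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\dlog}{dlog}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Likelihood geometry with data zeros:\\ solving for the data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The likelihood correspondence of a discrete statistical model is the closure of the set of pairs formed by a data vector and a critical point of its likelihood function. A theorem of Gross and Rodriguez describes its fibers over data with zero entries in terms of sampling and model zeros. We give a short proof of this theorem by solving the likelihood equations for the data. The proof needs only the inverse function theorem and continuity, and it applies to all data vectors, generic or not. We also determine what happens when a non-reduced coordinate section of the model is replaced by its underlying variety: its critical points still lie in the fiber, but the converse can fail.
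\end{abstract}

\section{Introduction}

Maximum likelihood estimation for a discrete algebraic model with Zariski closure $X\subseteq\PP^n$ and data $u=(u_0,\dots,u_n)$ leads to the critical points on $X$ of
\[
L_u=p_0^{u_0}\cdots p_n^{u_n}/p_+^{u_+},\qquad p_+=p_0+\dots+p_n,\quad u_+=u_0+\dots+u_n.
\]
Let $\cH=\{p_0\cdots p_np_+=0\}$. A point $p\in X_{reg}\setminus\cH$ is \emph{critical} for $u$ if the form $\dlog L_u$ vanishes on $T_pX$, and we then call $(p,u)$ a \emph{critical pair}. The number of critical points for generic $u$ is the ML degree, introduced in \cite{CHKS06,HKS05}. Huh and Sturmfels \cite{HS14} call the closure of the set of critical pairs the \emph{likelihood correspondence} $\cL_X\subseteq\PP^n_p\times\PP^n_u$. We write $pr_2:\cL_X\to\PP^n_u$ for the projection to the data.

In \cite[Theorem 10]{GR14}, Gross and Rodriguez consider a generic data vector $u$ whose zeros are indexed by a set $S$. They assume that the sections $X_R=X\cap\{p_i=0 \text{ for } i\in R\}$ have the expected dimension for all $R\subseteq S$. Their theorem makes two assertions about the regular points of $X_R$ at which $p_+$ and the remaining coordinates are nonzero. First, such a point lies in $pr_2^{-1}(u)$ if it is critical for $L_u$ on $X_R$. Second, the converse holds. Degenerations to data with zeros have since been studied tropically in \cite{ABF23} and for toric models in \cite{AOW25}.

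The argument in \cite{GR14} realizes $X$ as a component of a reduced complete intersection and forms a square system with Lagrange multipliers. The solution set of the homogenized system is compared with $\cL_X$ by a birational map, and zeros are then substituted into the system. That comparison is made away from $\cH$, and its extension to points on $\cH$ is not spelled out.

Our proof uses no equations for $X$ and no multipliers. We take some of the $p_i$ as local coordinates, including all those that vanish, and solve the likelihood equations for the corresponding $u_i$. The resulting formula is continuous across $\cH$. It therefore describes $\cL_X$, and both assertions can be read from it.

The closest earlier argument is due to Huh \cite[\S\S 2--3]{Huh13}, who views the critical pairs as the projectivized kernel of a surjection onto a bundle of logarithmic forms. Sattelberger and van der Veer \cite[\S 3.1]{SV23} use this to describe the correspondence over the boundary divisors of a tropical compactification of a sch\"on very affine variety. Our formula is a coordinate version of Huh's kernel bundle. What we add is the observation that the hypotheses of \cite{GR14} already supply suitable coordinates, so that no compactification and no global smoothness assumption is needed.

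Section 2 derives the formula, and Section 3 deduces the theorem of Gross and Rodriguez as Theorem \ref{thm:main}. Proposition \ref{prop:solved} and Theorem \ref{thm:main} make up the whole proof. There, as in the proof in \cite{GR14}, the equations of $X_R$ are obtained by substituting zeros into those of $X$. Section 4 treats the other possible reading, in which $X_R$ is given its reduced structure. We prove the first assertion for that reading too. The second holds on components of multiplicity one, and we show by example that it can fail on the others.

\section{Equations and the likelihood correspondence}

Throughout, $X\subseteq\PP^n$ is an irreducible complex variety of dimension $d$. We only need points with $p_+\neq0$. Scaling them so that $p_+=1$ makes each $p_i$ a function, and
\[
\dlog L_u=\sum_{i=0}^n u_i\,\frac{dp_i}{p_i}.
\]
We use the Euclidean topology. The critical pairs form a constructible set, so their Euclidean and Zariski closures agree \cite[Theorem 2.33]{Mum76}. Thus $\cL_X$ is the set of limits of critical pairs.

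\begin{defn}\textbf{[Solved likelihood equations]}
A \emph{chart} $(V,B)$ on $X$ consists of an open set $V\subseteq X_{reg}\cap\{p_+\ne0\}$ and a set $B$ of $d$ indices, such that $(p_i)_{i\in B}$ is a holomorphic coordinate system on $V$ and no $p_j$ with $j\notin B$ has a zero on $V$. The \emph{solved likelihood equations} of the chart are
\begin{equation}\label{eq:solved}
u_i=-\,p_i\sum_{j\notin B}\frac{u_j}{p_j}\,\frac{\partial p_j}{\partial p_i}
\qquad\text{for } i\in B.
\end{equation}
\end{defn}

The coordinates $p_i$ with $i\in B$ are allowed to vanish on $V$.

\begin{prop}\label{prop:solved}
Let $(V,B)$ be a chart, $p\in V$ and $u\in\PP^n$. Then $(p,u)\in\cL_X$ if and only if \eqref{eq:solved} holds.
\end{prop}

\begin{proof}
On $V\setminus\cH$, the coefficient of $dp_i$ in $\dlog L_u$ is
\begin{equation}\label{eq:coefficient}
\frac{u_i}{p_i}+\sum_{j\notin B}\frac{u_j}{p_j}\,\frac{\partial p_j}{\partial p_i},
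\end{equation}
so there the solutions of \eqref{eq:solved} are exactly the critical pairs. The right side of \eqref{eq:solved} is continuous on all of $V\times\C^{n+1}$. Hence \eqref{eq:solved} holds whenever $(p,u)$ is a limit of critical pairs.

Conversely, let $(p,u)$ satisfy \eqref{eq:solved}. The set $V\cap\cH$ is a union of coordinate hyperplanes of the chart, so we can let a point $q\in V\setminus\cH$ tend to $p$. Define $u(q)$ by keeping the entries $u_j$ with $j\notin B$ and computing the others from \eqref{eq:solved} at $q$. Then $(q,u(q))$ is a critical pair, and it tends to $(p,u)$.
\end{proof}

\begin{example}
On the line $2p_0-p_1+p_2=0$ we have $p_1=(1+p_0)/2$ and $p_2=(1-3p_0)/2$. For $B=\{0\}$, equation \eqref{eq:solved} is
\[
u_0=-p_0\left(\frac{u_1}{1+p_0}-\frac{3u_2}{1-3p_0}\right).
\]
When $u_0=0$, one of the two factors vanishes. In the terminology of the next section, the first factor gives the model zero and the second gives the sampling zero.
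\end{example}

\section{Fibers over sampling and model zeros}

We recall the setting of \cite[\S 3]{GR14}. For $S\subseteq\{0,\dots,n\}$, let $U_S$ be the set of $u\in\PP^n$ whose zero entries are exactly those indexed by $S$. For a set of indices $R$, the \emph{model zero variety} $X_R\subseteq\PP^{n-|R|}$ is defined by substituting $p_i=0$, $i\in R$, into the ideal of $X$. Its Zariski tangent spaces are therefore
\begin{equation}\label{eq:tangent}
T_pX_R=\{v\in T_pX : dp_i(v)=0\text{ for all } i\in R\}.
\end{equation}
It is \emph{proper} if it has dimension $d-|R|$. All its components then have this dimension, and $(X_R)_{reg}$ consists of the points where $\dim T_pX_R=d-|R|$. Let $\cH_R\subseteq\PP^{n-|R|}$ be the zero set of $p_+\prod_{j\notin R}p_j$.

\begin{defn}\textbf{[The problem $ML_{R,S}$]}
Suppose $u_i=0$ for all $i\in R$. A point $p\in(X_R)_{reg}\setminus\cH_R$ is a \emph{critical point of $L_u$ on $X_R$} if $\sum_{j\notin R}u_j\,dp_j/p_j$ vanishes on $T_pX_R$. For $R\subseteq S$ and $u\in U_S$, these are the \emph{critical points of the problem $ML_{R,S}$}. The indices in $R$ are its \emph{model zeros} and those in $S\setminus R$ are its \emph{sampling zeros}.
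\end{defn}

\begin{thm}\label{thm:main}
Let $X_R$ be proper, $p\in(X_R)_{reg}\setminus\cH_R$ and $u\in\PP^n$. Then $(p,u)\in\cL_X$ if and only if $u_i=0$ for all $i\in R$ and $p$ is a critical point of $L_u$ on $X_R$.

In particular, let $u\in U_S$ and let $X_R$ be proper for all $R\subseteq S$. Then, for each $R\subseteq S$, the fiber $pr_2^{-1}(u)$ contains every critical point of $ML_{R,S}$, and every point of the fiber lying in $(X_R)_{reg}\setminus\cH_R$ is a critical point of $ML_{R,S}$.
\end{thm}

\begin{proof}
We have $\dim T_pX\ge d$, and the $|R|$ linear conditions in \eqref{eq:tangent} cut $T_pX$ down to dimension $d-|R|$. Hence $\dim T_pX=d$, so $p\in X_{reg}$, and the forms $dp_i$ with $i\in R$ are independent on $T_pX$. Since $dp_0,\dots,dp_n$ span the dual of $T_pX$, these forms extend to a basis $(dp_i)_{i\in B}$ with $B\supseteq R$. Only the coordinates indexed by $R$ vanish at $p$. By the inverse function theorem, $p$ therefore lies in a chart $(V,B)$.

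By Proposition \ref{prop:solved}, it remains to evaluate \eqref{eq:solved} at $p$. For $i\in R$ we have $p_i=0$, and the equation reads $u_i=0$. For $i\in B\setminus R$ we have $p_i\ne0$, and the equation says that \eqref{eq:coefficient} vanishes. Now $X_R\cap V$ is the coordinate subspace of the chart with coordinates $(p_i)_{i\in B\setminus R}$, and \eqref{eq:coefficient} is the coefficient of $dp_i$ in the restriction of $\sum_{j\notin R}u_j\,dp_j/p_j$ to it. So the equations for $i\in B\setminus R$ say that $p$ is critical on $X_R$.
\end{proof}

\begin{rem}
The second paragraph of Theorem \ref{thm:main} is \cite[Theorem 10]{GR14}. That statement also assumes that $u$ is generic and that $X$ is a component of the variety of a reduced regular sequence. Neither assumption is used above.
\end{rem}

\section{Multiplicities and a counterexample}

The statement in \cite{GR14} could also be read as referring to the smooth points of the reduced variety $X_R^{red}$, which may form a larger set than $(X_R)_{reg}$. The three subsections below settle this reading. Nothing in Sections 2 and 3 depends on them.

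\subsection{Components of multiplicity one}

The two readings agree on every component along which $X_R$ is generically reduced, so both assertions hold there. This is a standard fact, closely related to Hironaka's lemma \cite[Lemma III.9.12]{Har77}. We include the argument.

\begin{prop}
Let $X_R$ be proper and let $p\notin\cH_R$ be a smooth point of $X_R^{red}$. If $X_R$ is generically reduced along the component through $p$, then $p\in(X_R)_{reg}$.
\end{prop}

\begin{proof}
Choose local coordinates $(p_i)_{i\in B'}$ on $X_R^{red}$ at $p$, and consider the map $\pi=(p_i)_{i\in R\cup B'}$ from $X\cap\{p_+\neq0\}$ to $\C^d$. The point $p$ is isolated in its fiber. By the local structure of analytic sets \cite[\S 3]{Chi89}, $\pi$ restricts to a finite branched covering of a polydisc on an arbitrarily small neighborhood $V$ of $p$.

By hypothesis, $V$ contains a point $q\in(X_R)_{reg}$. The fiber through $q$ lies in $X_R\cap V$, where $\pi$ is injective, so it equals $\{q\}$. By \eqref{eq:tangent}, $d\pi$ is injective on $T_qX$, so $\pi$ is a local biholomorphism at $q$. The covering thus has one sheet, and Riemann's extension theorem shows that its inverse is holomorphic. Hence $\pi$ is a coordinate system at $p$, and $\dim T_pX_R=d-|R|$.
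\end{proof}

\subsection{Components of any multiplicity}

Let $Y\not\subseteq\cH_R$ be an irreducible component of $X_R^{red}$. We regard its likelihood correspondence $\cL_Y\subseteq\PP^{n-|R|}\times\PP^{n-|R|}$ as a subset of $\PP^n\times\PP^n$ by setting $p_i=u_i=0$ for $i\in R$. Every critical pair of $X_R^{red}$ belongs to some such $\cL_Y$. The first assertion for the reduced reading is therefore contained in the next theorem. Its proof repeats that of Proposition \ref{prop:solved}, with a root of $p_k$ as one of the coordinates.

\begin{thm}\label{thm:reduced}
If $Y\not\subseteq\cH_R$ is an irreducible component of $X_R^{red}$ of dimension $d-|R|$, then $\cL_Y\subseteq\cL_X$.
\end{thm}

\begin{proof}
The case $R=\emptyset$ is trivial. Suppose that $R=\{k\}$, and note that the hypotheses give $X\not\subseteq\cH$. Let $\nu:\tilde X\to X$ be the normalization. It is finite and surjective, it is an isomorphism over $X_{reg}$, and $\tilde X$ is smooth in codimension one. Choose a prime divisor $E\subset\tilde X$ with $\nu(E)=Y$. By generic smoothness, every point $y$ of some dense Zariski open set $Y^\circ\subseteq Y_{reg}\setminus\cH_R$ has a preimage $e\in E$ near which $\tilde X$ and $E$ are smooth, $E$ is the zero set of $p_k$, and $\nu|_E$ is a biholomorphism onto an open subset of $Y$.

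Near $e$, the function $p_k$ is a unit times the $m$th power of a local equation of $E$, for some $m\geq1$. Absorbing an $m$th root of the unit, we get $p_k=t^m$ with $t$ a local equation of $E$. Take local coordinates $(p_i)_{i\in B'}$ on $Y$ at $y$. Together with $t$, they are local coordinates on $\tilde X$ at $e$. Put $B=B'\cup\{k\}$. At the points near $e$ of the dense set $W=\nu^{-1}(X_{reg}\setminus\cH)$, the form $\dlog L_u$ vanishes exactly when \eqref{eq:solved} holds for $i\in B'$ and
\[
u_k=-\frac{t}{m}\sum_{j\notin B}\frac{u_j}{p_j}\,\frac{\partial p_j}{\partial t}.
\]
All the right sides are continuous at $e$. At $e$ itself, the equations say that $u_k=0$ and that $(y,u)$ is a critical pair of $Y$. Given such a pair, approach $e$ from within $W$, keep the $u_j$ with $j\notin B$, and compute the other entries from the equations. This exhibits $(y,u)$ as a limit of critical pairs of $X$. The same approximation in a chart on $Y$ shows that every critical pair of $Y$ is a limit of critical pairs over $Y^\circ$. Hence $\cL_Y\subseteq\cL_X$.

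For $|R|\geq2$ we use induction. Fix $k\in R$ and an irreducible component $Z\supseteq Y$ of $X_{\{k\}}^{red}$. Then $\dim Z\geq d-1$, and $Y$ is a component of the zero set on $Z$ of the $|R|-1$ forms $p_i$ with $i\in R\setminus\{k\}$. Each form lowers the dimension by at most one, and $\dim Y=d-|R|$. So $\dim Z=d-1$ and none of these forms vanishes identically on $Z$. Since also $Y\not\subseteq\cH_R$, we get $Z\not\subseteq\cH_{\{k\}}$. The induction hypothesis for $Z\subseteq\PP^{n-1}$ and the case of one index give $\cL_Y\subseteq\cL_Z\subseteq\cL_X$.
\end{proof}

\subsection{A quadric cone}

The second assertion does not extend to the reduced reading, even for a hypersurface and generic data.

\begin{example}\textbf{[A noncritical point in the fiber]}\label{ex:cone}
Let $X\subset\PP^3$ be the irreducible quadric defined by
\[
h=p_0(p_1-p_3)-(p_2-p_3)^2,
\]
and let $S=\{0\}$. We use homogeneous coordinates in this example. Both $X_\emptyset=X$ and the double line $X_S=\{(p_2-p_3)^2=0\}$ are proper. The vertex $v=(0:1:1:1)$ is a smooth point of $X_S^{red}$ outside $\cH_S$.

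Take any $u\in U_S$ with $3u_1\neq u_+$, and put
\[
\mu=\frac{u_+}{3},\qquad \lambda=u_1-\mu\neq0,\qquad s=\frac{\mu-u_2}{2\lambda}.
\]
Along the line $(0:a:1:1)$, the derivative of $\log L_u$ at $a=1$ is $\lambda$. So $v$ is not critical on $X_S^{red}$. It is not a critical point of $ML_{\emptyset,S}$ either, because $v\in\cH$.

Nevertheless $(v,u)\in\cL_X$. To see this, consider the points
\[
q(t)=(t,\;1+s^2t,\;1+st,\;1).
\]
They satisfy $h(q(t))=0$ and $\nabla h(q(t))=t\,g$, where $g=(s^2,\,1,\,-2s,\,2s-1)$. In particular, they lie in $X_{reg}\setminus\cH$ for small $t\neq0$. Define $u_i(t)=q_i(t)(\mu+\lambda g_i)$. Since $\sum_i q_i(t)g_i=0$, we have $u_+(t)=\mu\,q_+(t)$, and so
\[
\frac{u_i(t)}{q_i(t)}-\frac{u_+(t)}{q_+(t)}=\lambda g_i\qquad\text{for } i=0,\dots,3.
\]
The gradient of $\log L_{u(t)}$ at $q(t)$ is thus a multiple of $\nabla h$, and $(q(t),u(t))$ is a critical pair. As $t\to0$, we have $q(t)\to v$ and
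\[
u(t)\to\bigl(0,\;\mu+\lambda,\;\mu-2s\lambda,\;\mu+(2s-1)\lambda\bigr)=u.
\]
\end{example}

\section{Conclusion}

Near a regular point of a proper model zero variety, away from $\cH_R$, the likelihood correspondence is the graph of the map \eqref{eq:solved}. Its $i$th component is $p_i$ times a holomorphic function, and the two factors account for model zeros and sampling zeros. This proves the theorem of Gross and Rodriguez for all data vectors. On a multiple component, the critical points of the underlying variety still lie in the fiber, while singular points of the model may contribute further points. A natural next problem is to count these further points, since they affect the comparison between the ML degree and the number of critical points found from data with zeros.

\end{document}
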